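# A short proof that $\omega^*$ may have no closed $P$-sets with $ccc$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over a model of $CH$, a countable support product of copies of one fixed poset forces that $\omega^*$ has no nonempty closed $P$-set with $ccc$. No iteration is needed, and the continuum can be arbitrarily large.

Frankiewicz, Shelah and Zbierski [F-S-Z] proved it consistent that no nonempty closed $P$-set in $\omega^*=\beta\omega\setminus\omega$ satisfies $ccc$. This extends Shelah's theorem on $P$-points [S] and Mekler's theorem on $P$-measures [M], and it was later strengthened to the $\mathfrak c$-cc in [F-G-Z]. The proof in [F-S-Z] attaches a forcing made of trees to each $ccc$ $P$-filter, iterates these forcings $\omega_2$ times so as to catch every filter, and relies on the preservation theorems of [S]. For $P$-points alone, Chodounský and Guzmán [C-G] showed that a product of Silver forcings suffices, and [C-G-V] gives an easy proof of this. As far as I know, that method has not been extended even to $P$-measures, whose supports are $ccc$ $P$-sets (see [B-C-M]).

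Here we prove the full theorem of [F-S-Z] with a product. The factor does not depend on any filter, so there is no iteration, no preservation theorem and no catching of filters. Apart from the basics of forcing, we quote only the $\Delta$-system lemma.

Several ideas are borrowed. The plan of getting small generic sets from $ccc$, and then making the $n$-th of them large on the $n$-th interval, is that of [F-S-Z], which follows [S]. From [C-G] and [C-G-V] come the final choice between a set and its complement, and the use of coordinates which do not affect the smallness of old sets ([C-G] credits its argument for products to Zapletal). The fusion is of Silver's type; for forcings built on group actions see [Z]. The new ingredient is the poset. It uses the familiar paradoxical decomposition of a free product to produce many almost disjoint sets, each of which can be exchanged with its complement.

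**Sec. 1.** For a nonempty closed set $F\subseteq\omega^*$ let $I=\{A\subseteq\omega: A^*\cap F=\emptyset\}$. This is a proper ideal containing the finite sets, and below the word *ideal* always includes these two requirements. If $F$ is a $P$-set, then by compactness any countably many members of $I$ are almost contained in a single one. In other words,

$$\text{if }A_n\in I\text{ for }n<\omega,\text{ then }\bigcup_n\,(A_n\setminus g(n))\in I\text{ for some }g\in\omega^\omega.\tag{1.1}$$

Almost disjoint sets outside $I$ determine disjoint nonempty open subsets of $F$. So if $F$ has $ccc$, then

$$\text{every almost disjoint family of sets outside }I\text{ is countable.}\tag{1.2}$$

It is therefore enough to find a model in which no ideal satisfies both (1.1) and (1.2).

Let $H$ be the group with generators $s_0,s_1,\dots$ and relations $s_m^2=1$. Its elements are the finite words in which adjacent letters are different. Multiplication by $s_m$ on the left removes an initial $s_m$ if there is one, and adds one otherwise. Hence exactly one of the words $u$, $s_mu$ begins with $s_m$.

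We give $H^\omega$ the coordinatewise multiplication and the product of the discrete topologies. For $e\in\omega^\omega$ and $z\in H^\omega$ put

$$s_e=\langle s_{e(l)}:l<\omega\rangle\in H^\omega,\qquad X_e(z)=\{l: z(l)\text{ begins with }s_{e(l)}\}.$$

We also write $s_m$ for the constant sequence with value $s_m$. Clearly

$$X_e(s_ez)=\omega\setminus X_e(z)\qquad\text{and}\qquad X_e(z)\cap X_{e'}(z)\subseteq\{l:e(l)=e'(l)\}.\tag{1.3}$$

Let $\mathcal E$ be the set of functions in $\omega^\omega$ which tend to infinity. The next lemma is the only use of $ccc$.

**Lemma 1.4.** *Let $I$ be an ideal satisfying (1.2), and let $z_n\in H^\omega$ for $n<\omega$. There is an $h\in\mathcal E$ such that $X_e(z_n)\in I$ for all $n$ and all $e\in\mathcal E$ with $e\le h$.*

*Proof.* Suppose not. By diagonalization, given countably many members of $\mathcal E$, there is an $h\in\mathcal E$ which is eventually strictly below each of them. So we can choose recursively $e_\alpha\in\mathcal E$ and $n_\alpha<\omega$, for $\alpha<\omega_1$, such that $X_{e_\alpha}(z_{n_\alpha})\notin I$ and $e_\alpha$ is eventually strictly below $e_\beta$ for each $\beta<\alpha$. Uncountably many $n_\alpha$ are equal, and by (1.3) the corresponding sets are almost disjoint. This contradicts (1.2). QED

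A *box* is a set of the form

$$K=\{z\in H^\omega: z|J_n\in B_n\text{ for all }n\},$$

where $J_0<J_1<\dots$ is a partition of $\omega$ into finite intervals and each *factor* $B_n\subseteq H^{J_n}$ is finite and nonempty. Boxes are compact. We write $z\in_*K$ if $z|J_n\in B_n$ for all but finitely many $n$, that is, if $z$ agrees from some place on with a point of $K$.

**Definition.** *A condition in $\mathbf P$ is a pair $p=(K_p,\Gamma_p)$ such that*

1. *$K_p$ is a box;*
2. *$\Gamma_p$ is a countable subgroup of $H^\omega$ containing all eventually constant sequences;*
3. *there is a $w\in H^\omega$, called a centre of $p$, such that $\gamma w\in_*K_p$ for every $\gamma\in\Gamma_p$.*

*We put $q\le p$ if $K_q\subseteq K_p$ and $\Gamma_q\supseteq\Gamma_p$.*

For an example, take the group of eventually constant sequences, $w=1$, $J_n=\{n\}$, and finite sets $B_n$ increasing to $H$. An extension may need a different centre, but it keeps every element of the group.

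Shrinking finitely many factors of $K_p$ to singletons gives again a condition. Hence

$$\text{each nonempty relatively open subset of }K_p\text{ contains }K_q\text{ for some }q\le p.\tag{1.5}$$

In particular, the boxes of a generic filter have exactly one common point, the *generic point*.

For $\gamma\in\Gamma_p$ let $\gamma p=(\gamma K_p,\Gamma_p)$. This is a condition with the same centre $w$, since $\gamma^{-1}\delta w\in_*K_p$ for all $\delta\in\Gamma_p$. The map $r\mapsto\gamma r$ is an isomorphism of the conditions below $p$ onto those below $\gamma p$.

We need two more ways of extending a condition. The first enlarges the group.

**Lemma 1.6.** *For every $p\in\mathbf P$ and $h\in\mathcal E$ there are $q\le p$ and $e\in\mathcal E$ such that $e\le h$ and $s_e\in\Gamma_q$.*

*Proof.* Let $J_n,B_n$ describe $K_p$, and let $w$ be a centre. List as $u_0(x),u_1(x),\dots$ all expressions $\gamma_0x\gamma_1x\cdots x\gamma_j$ with $j<\omega$ and $\gamma_0,\dots,\gamma_j\in\Gamma_p$. Each $u_i(s_m)$ belongs to $\Gamma_p$. So there are $n_0<n_1<\dots$ such that, whenever $n\ge n_m$, we have $h\ge m$ on $J_n$ and

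$$(u_i(s_m)w)|J_n\in B_n\quad\text{for all }i\le m.$$

Let $e$ have the value $m$ on $J_n$ for $n_m\le n<n_{m+1}$, and the value $0$ on $J_n$ for $n<n_0$. Then $e\in\mathcal E$, $e\le h$, and $(u_i(s_e)w)|J_n\in B_n$ for all $n\ge n_i$. Since $s_e^2=1$, the elements $u_i(s_e)$ form the group $\Gamma$ generated by $\Gamma_p$ and $s_e$. Thus $q=(K_p,\Gamma)$ is a condition with centre $w$. QED

The second makes room for finitely many translates. Let $t*_k\gamma$ be the sequence which agrees with $t$ below $k$ and with $\gamma$ from $k$ on. By clause 2, it belongs to $\Gamma_p$ whenever $\gamma$ does.

**Lemma 1.7.** *Let $p\in\mathbf P$, and let $T,\Phi\subseteq\Gamma_p$ be finite. For arbitrarily large $k$ there is an $r\le p$ such that $(t*_k\gamma)K_r\subseteq tK_p$ for all $t\in T$ and $\gamma\in\Phi$.*

*Proof.* With $J_n,B_n,w$ as before, put

$$B'_n=\{u\in B_n: ((t^{-1}\gamma)|J_n)\,u\in B_n\text{ for all }t\in T,\ \gamma\in\Phi\}.$$

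By clause 3, for each $\delta\in\Gamma_p$ we have $(\delta w)|J_n\in B'_n$ for all but finitely many $n$. So for any large enough $m$, replacing $B_n$ by $B'_n$ for all $n\ge m$ gives a condition $r\le p$. It works for $k=\min J_m$. QED

**Sec. 2.** Assume $CH$ and fix a cardinal $\kappa\ge\omega_2$. Let $\mathbf Q$ consist of all functions from countable subsets of $\kappa$ into $\mathbf P$, where $q\le p$ if $\operatorname{dom}q\supseteq\operatorname{dom}p$ and $q(\xi)\le p(\xi)$ for all $\xi\in\operatorname{dom}p$. We write $p(\xi)=(K^\xi_p,\Gamma^\xi_p)$, and $\dot z_\xi$ for the generic point at coordinate $\xi$.

The forcing $\mathbf Q$ has the $\omega_2$-cc. Indeed, under $CH$ any $\omega_2$ countable sets include $\omega_2$ whose pairwise intersections are all the same (the $\Delta$-system lemma, [K, II.1.6]). Apply this to the domains of $\omega_2$ conditions. As $|\mathbf P|^\omega=\omega_1$, two of the selected conditions agree on the common part of their domains, and so are compatible.

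**Lemma 2.1.** *Let $p\in\mathbf Q$, and let $\tau_n$, $n<\omega$, be names for ordinals. There are $q\le p$ and finite sets $E_n$ such that $q\Vdash\tau_n\in E_n$ for all $n$.*

*Proof.* A *shift* of a condition $r\in\mathbf Q$ is a sequence $t=\langle t_\xi:\xi<\kappa\rangle$ such that $t_\xi=1$ for all but finitely many $\xi$, and the exceptional $\xi$ satisfy $\xi\in\operatorname{dom}r$ and $t_\xi\in\Gamma^\xi_r$. Define $tr$ coordinatewise. Every extension of $tr$ has the form $tr'$ with $r'\le r$. So, given finitely many shifts and a name for an ordinal, we can treat the shifts one after another and find $r'\le r$ such that each $tr'$ decides the name.

We may assume $\operatorname{dom}p\neq\emptyset$. We shall define conditions $p=p_0\ge p_1\ge\dots$, integers $0<k_0<k_1<\dots$, and finite sets $T_n=\prod_{\xi<\kappa}T^\xi_n$ of shifts of $p_n$, starting with $T^\xi_0=\{1\}$, so that

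$$T^\xi_{n+1}K^\xi_{p_{n+1}}\subseteq T^\xi_nK^\xi_{p_n}\quad\text{for all }\xi\in\operatorname{dom}p_n,\tag{2.2}$$

$$tp_{n+1}\text{ decides }\tau_n\quad\text{for all }t\in T_{n+1}.\tag{2.3}$$

Here $TK$ denotes the compact set $\bigcup_{t\in T}tK$.

Step $n$ treats one coordinate $\xi_n\in\operatorname{dom}p_n$ and one finite nonempty set $\Phi_n\subseteq\Gamma^{\xi_n}_{p_n}$. Only countably many coordinates and group elements ever appear. By listing them as they appear, we arrange that each $\xi\in D=\bigcup_n\operatorname{dom}p_n$ is treated infinitely often, and that the sets $\Phi_n$ used for $\xi$ increase to $\Gamma^\xi=\bigcup_n\Gamma^\xi_{p_n}$.

At step $n$, apply Lemma 1.7 to $p_n(\xi_n)$, $T_n^{\xi_n}$ and $\Phi_n$, obtaining $k_n$ and $r$. Put

$$T^{\xi_n}_{n+1}=\{t*_{k_n}\gamma: t\in T^{\xi_n}_n,\ \gamma\in\Phi_n\},\qquad T^\xi_{n+1}=T^\xi_n\ \text{ for }\xi\ne\xi_n.$$

Replacing $p_n(\xi_n)$ by $r$ secures (2.2). A further extension, as in the first paragraph, gives a $p_{n+1}$ which also satisfies (2.3).

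We now define $q$, with domain $D$. Fix $\xi\in D$, and let $n_0<n_1<\dots$ be the steps which treat it. By compactness there is a point $w$ common to all the boxes $K^\xi_{p_n}$. Let $K^\xi$ be the box of those $z$ which agree with $w$ below $k_{n_0}$ and, for each $j$, agree with some element of $\Phi_{n_j}w$ on $[k_{n_j},k_{n_{j+1}})$. Since the sets $\Phi_{n_j}$ increase to $\Gamma^\xi$, the pair $q(\xi)=(K^\xi,\Gamma^\xi)$ is a condition with centre $w$.

For every $j$, each $z\in K^\xi$ agrees below $k_{n_{j+1}}$ with a point of $T^\xi_{n_j+1}w$. The sets in (2.2) are closed and decreasing, so it follows that

$$K^\xi\subseteq T^\xi_nK^\xi_{p_n}\quad\text{whenever }\xi\in\operatorname{dom}p_n.\tag{2.4}$$

Taking $n=0$ we get $q\le p$.

Finally, let $q'\le q$ and $n<\omega$. For $\xi\in\operatorname{dom}p_{n+1}$, the finitely many closed sets $tK^\xi_{p_{n+1}}$, $t\in T^\xi_{n+1}$, cover $K^\xi_{q'}$ by (2.4). Hence one of them contains a nonempty relatively open subset of $K^\xi_{q'}$. Applying (1.5) at each such $\xi$, we extend $q'$ to a condition below $tp_{n+1}$ for some $t\in T_{n+1}$. Thus $q$ forces $\tau_n$ to be one of the finitely many values decided in (2.3). QED

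By Lemma 2.1, $\mathbf Q$ preserves $\omega_1$ and is $\omega^\omega$-bounding: each function in $\omega^\omega$ of the extension lies below one from the ground model $V$. It follows that each $h\in\mathcal E$ of the extension lies above a member of $\mathcal E\cap V$. To see this, bound the function $m\mapsto\min\{k: h\ge m\text{ on }[k,\infty)\}$.

In view of the $\omega_2$-cc, all cardinals are preserved. The box of a condition always has more than one point, since a centre $w$ differs everywhere from $s_0w$. So by (1.5) the points $\dot z_\xi$ are distinct, and $\mathbf Q$ forces $\mathfrak c\ge\kappa$.

**Theorem 2.5.** *$\mathbf Q$ forces that no nonempty closed $P$-set in $\omega^*$ satisfies $ccc$.*

*Proof.* Suppose that $p_0$ forces $\dot I$ to be an ideal satisfying (1.1) and (1.2). For each $Y\subseteq\omega$ in $V$ fix a maximal antichain of conditions deciding "$Y\in\dot I$". By $CH$ and the $\omega_2$-cc, these antichains together mention at most $\omega_1$ coordinates. Choose distinct $\eta_n<\kappa$, $n<\omega$, which are not mentioned. Every condition is compatible with a member of each antichain, and compatibility is coordinatewise. Therefore

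$$\begin{gathered}\text{for }Y\subseteq\omega\text{ in }V,\text{ any condition can be extended to decide ``}Y\in\dot I\text{''}\\ \text{without changing it at the coordinates }\eta_n.\end{gathered}\tag{2.6}$$

Apply Lemma 1.4 in the extension to the points $\dot z_{\eta_n}$. By bounding, some $p\le p_0$ forces its conclusion for a fixed $h\in\mathcal E\cap V$. We may assume that all $\eta_n$ lie in $\operatorname{dom}p$. Using Lemma 1.6 at each $\eta_n$, we may also assume that $s_{e_n}\in\Gamma_p^{\eta_n}$ for some $e_n\in\mathcal E$ with $e_n\le h$. Then $p$ forces $X_{e_n}(\dot z_{\eta_n})\in\dot I$ for all $n$. By (1.1) and bounding there are $q\le p$ and $g\in\omega^\omega\cap V$ such that

$$q\Vdash\ \bigcup_n\big(X_{e_n}(\dot z_{\eta_n})\setminus g(n)\big)\in\dot I.\tag{2.7}$$

Let $w^0_n$ be a centre of $q(\eta_n)$, and put $w^1_n=s_{e_n}w^0_n$. Since $s_{e_n}\in\Gamma^{\eta_n}_q$, we have $w^0_n,w^1_n\in_*K_q^{\eta_n}$. Choose $a_0<a_1<\dots$ so that $a_n\ge g(n)$ and each of $w_n^0,w_n^1$ agrees from $a_n$ on with a point of $K_q^{\eta_n}$. In $V$, define

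$$Y_i=\bigcup_n\big(X_{e_n}(w^i_n)\cap[a_n,a_{n+1})\big),\qquad i=0,1.$$

By (1.3) we have $Y_0\cup Y_1=\omega\setminus a_0$, so no ideal contains both sets. By (2.6) there are $i<2$ and $q'\le q$ such that $q'\Vdash Y_i\notin\dot I$ and $q'(\eta_n)=q(\eta_n)$ for all $n$.

For each $n$, the points of $K_q^{\eta_n}$ which agree with $w^i_n$ on $[a_n,a_{n+1})$ form a nonempty relatively open set. Applying (1.5) at every $\eta_n$, we get a $q''\le q'$ which forces $\dot z_{\eta_n}$ to agree with $w^i_n$ on $[a_n,a_{n+1})$, for all $n$. Then $q''$ forces $Y_i$ to be contained in the union in (2.7), and hence to belong to $\dot I$. This contradicts the choice of $q'$. QED
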